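\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supt}{supt}
\DeclareMathOperator{\dest}{dest}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Z}{\mathbb{Z}}

\title{Fast bump groups are classified by forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all groups generated by finite fast sets of bumps, both up to isomorphism and up to commensurability. The complete isomorphism invariant is an unordered forest that can be read from the order of the feet. This extends theorems of Belk and Stott and of Golan, which treat irreducible sets. A main step is to show that the automorphisms of the Thompson group $F_n$ permute its $n-1$ orbits of $n$-adic rationals in every possible way.
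\end{abstract}

\maketitle

\section{Introduction}

A \textbf{positive bump} is a homeomorphism $b$ of $I=[0,1]$ that moves every point of some open interval $(\ell(b),r(b))$ to the right and fixes all other points. We let homeomorphisms act on the right. A choice of \textbf{marker} $m_b\in(\ell(b),r(b))$ cuts off two \textbf{feet}, namely $L_b=(\ell(b),m_b)$ and $R_b=(m_bb,r(b))$. A finite set $B$ of positive bumps is \textbf{fast} if there are markers for which no two feet meet. We then call $\langle B\rangle$ a \textbf{fast group}, and the order in which the feet occur is the \textbf{dynamical diagram} of~$B$.

These notions are due to Bleak, Brin, Kassabov, Moore, and Zaremsky \cite{fast}. Fast sets are plentiful: finitely many positive bumps with distinct left endpoints and distinct right endpoints become fast when raised to high enough powers. The basic fact about them is that the diagram determines the group.

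\begin{theorem}[{\cite[Theorem~1.1]{fast}}]\label{thm:PingPong}
A bijection $B\to B^*$ of fast sets that preserves the order of the feet extends to an isomorphism $\langle B\rangle\to\langle B^*\rangle$.
\end{theorem}

This leaves the problem of deciding which diagrams give the same group. Say that bumps $a$ and $b$ \textbf{cross} if $L_a<L_b<R_a<R_b$, or the same holds with $a$ and $b$ exchanged. The \textbf{components} of $B$ are the connected components of the resulting graph, and $B$ is \textbf{irreducible} if it has just one. An irreducible pair generates Thompson's group $F=F_2$. Bleak, Brin, and Moore found that irreducible triples generate $F_3$, and that irreducible sets of four bumps generate either $F_4$ or a group they called pseudo-$F_4$ (see~\cite{ober}). Belk and Stott \cite{BS} represented fast groups as diagram groups and deduced that pseudo-$F_4$ is isomorphic to~$F_4$. Using their representation, Golan \cite{Golan} recently proved that every irreducible fast set of $n\geq2$ bumps generates a copy of~$F_n$.

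For a reducible set, the group is known to split as a direct product or a permutational wreath product~\cite{ober}, and Golan's theorem names the acting group in such a wreath product. To compare two of these groups one must also know the action, which of its features survive isomorphism, and whether the splitting is unique. We answer these questions, and so classify fast groups with no irreducibility hypothesis.

The invariant is defined recursively. A \textbf{forest} is a finite multiset of trees, possibly empty. A \textbf{tree} is a symbol
\[
T=[n;\Phi_1,\ldots,\Phi_\nu],\qquad \nu=\max(n-1,1),
\]
where the \textbf{rank} $n$ is a positive integer and the $\Phi_i$ are forests \emph{whose order is disregarded}. The \textbf{size} of $T$ is $n$ plus the sizes of the $\Phi_i$, and the size of a forest is the sum of the sizes of its trees. We write $d\Phi$ for the forest made of $d$ copies of~$\Phi$.

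Each forest describes a group. For $n\geq2$, let $\Omega_1,\ldots,\Omega_{n-1}$ be the orbits of $F_n$ on the $n$-adic rationals, and let $F_1=\Z$ act on $\Omega_1=\Z$ by translation. Put
\begin{equation}\label{eq:G}
G(\Phi)=\prod_{T\in\Phi}G(T),\qquad
G(T)=\biggl(\bigoplus_{i=1}^{\nu}\,\bigoplus_{\omega\in\Omega_i}G(\Phi_i)\biggr)\rtimes F_n,
\end{equation}
where $F_n$ permutes the summands. Theorem~\ref{thm:aut} below shows that the order of the $\Phi_i$ does not affect this group.

Each fast set describes a forest. A \textbf{gap} of a fast set is the closed interval, possibly a single point, between two consecutive feet. We assign an \textbf{owner} to every gap of an irreducible set $C$. If $C=\{b\}$, then $b$ owns the only gap. Otherwise we work from left to right using two rules:
\begin{enumerate}
\item the gap just before $L_b$ is owned by $b$;
\item the gap just before $R_b$ has the same owner as the gap just after $L_b$.
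\end{enumerate}
The two gaps in (2) are different, since $b$ crosses some bump. Thus for $|C|\geq2$ the owners are all the bumps except the \textbf{leftmost} one, to which the first foot belongs. Now let $B$ be any fast set, and call a component \textbf{outermost} if it is not supported in a gap of another component. The forest $\Phi(B)$ has one tree $[\,|C|;\Phi(B_1),\ldots,\Phi(B_\nu)]$ for each outermost component $C$, where $B_i$ consists of the bumps of $B$ supported in the gaps of $C$ that belong to the $i$th owner.

\begin{theorem}\label{thm:main}
Every fast set $B$ satisfies $\langle B\rangle\cong G(\Phi(B))$. Two fast sets $B$ and $B^*$ generate isomorphic groups if and only if\/ $\Phi(B)=\Phi(B^*)$. Every forest of size $n$ is the forest of some fast set of $n$ bumps.
\end{theorem}

In particular, isomorphism of fast groups can be decided from their diagrams, and the groups can be counted:
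\[
\begin{array}{l|rrrrrrr}
\text{bumps}&1&2&3&4&5&6&7\\ \hline
\text{dynamical diagrams}&1&3&15&105&945&10395&135135\\
\text{isomorphism classes}&1&3&8&24&72&230&744
\end{array}
\]
Recall that two groups are \textbf{commensurable} if they have isomorphic subgroups of finite index. Among fast groups, the only source of further coincidences is that $H^d\wr\Z$ has index $d$ in $H\wr\Z$.

\begin{theorem}\label{thm:comm}
Fast groups $\langle B\rangle$ and $\langle B^*\rangle$ are commensurable if and only if there is a bijection between the trees of\/ $\Phi(B)$ and those of\/ $\Phi(B^*)$ such that corresponding trees are either equal or of the form $[1;\Psi]$ and $[1;\Psi^*]$, with $d\Psi=d^*\Psi^*$ for some positive integers $d$ and $d^*$.
\end{theorem}

The orbits $\Omega_i$ are residue classes modulo $n-1$, so one might expect their cyclic order to be part of the invariant. For example, take five bumps that cross pairwise, and insert four fast sets between consecutive left feet. Translations and reflections of the residues account for only $8$ of the $24$ ways of reordering the inserted sets, yet all $24$ give the same group. The reason is the next theorem. The action of automorphisms on residue classes goes back to Brin and Guzm\'an~\cite{BG}, but we are not aware of an earlier proof that every permutation occurs.

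\begin{theorem}\label{thm:aut}
Let $n\geq2$, and let $\pi$ be a permutation of $\{1,\ldots,n-1\}$. Then $F_n$ has an automorphism that, for every $k$, carries the stabilizers of the points of\/ $\Omega_k$ to the stabilizers of the points of\/ $\Omega_{k\pi}$.
\end{theorem}

Since we need the action of an irreducible fast group on its gaps, we prove a refinement of Golan's theorem, Proposition~\ref{prop:action}. It begins as her proof does, with her swap move and her idea of deleting an extreme bump. The part of her proof that uses diagram groups is replaced by a short construction of standard generators for~$F_n$. Apart from textbook facts, the only results we assume are Theorem~\ref{thm:PingPong} and the properties of $F_n$ recalled in Section~\ref{sec:Fn}. Our methods do not address fast sets of homeomorphisms with several orbitals, which generate a much more complicated class of groups~\cite{EA}.

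Section~\ref{sec:prelim} contains background on fast sets and on $F_n$. Section~\ref{sec:irreducible} treats irreducible sets and proves Theorem~\ref{thm:aut}. Section~\ref{sec:forest} identifies $\langle B\rangle$ with $G(\Phi(B))$, and Section~\ref{sec:rigid} recovers the forest from the group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometrically fast groups}

We write $\supt(g)$ for the set of points moved by $g$, and $g^h=h^{-1}gh$, so that $\supt(g^h)=\supt(g)h$. Every fast set comes with a fixed choice of markers. The \textbf{support} of a set of bumps is the union of their supports. For an irreducible set, this is the open interval spanned by its feet.

The first lemma is a form of the ping-pong argument in~\cite{fast}.

\begin{lemma}\label{lem:pingpong}
Let $B$ be a fast set.
\begin{enumerate}
\item If $U$ is the interior of a gap, then each element of $\langle B\rangle$ either fixes $U$ pointwise or maps $U$ into a foot.
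\item The points $\ell(b)$, for $b\in B$, lie in distinct orbits of $\langle B\rangle$.
\item If the bijection in Theorem~\ref{thm:PingPong} sends $b$ to $b^*$, then the resulting isomorphism sends $\Stab(\ell(b))$ onto $\Stab(\ell(b^*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\dest(b)=[m_bb,r(b))$ and $\dest(b^{-1})=L_b$. These intervals are pairwise disjoint, and each letter $e\in B^{\pm}$ maps $\supt(e)\setminus\dest(e^{-1})$ onto $\dest(e)$. Let $p$ be a point in none of them, and let $w$ be a word over $B^\pm$.

Read $w$ from left to right while maintaining a word $u$, initially empty. On reading $e$, do nothing if $e$ fixes $pu$. Otherwise, delete the last letter of $u$ if it is $e^{-1}$, and append $e$ to $u$ if not. By induction, $pu$ is the image of $p$ under the part of $w$ read so far, and $pv\in\dest(e)$ whenever $v$ is a prefix of $u$ ending in~$e$. At the end, therefore, either $u$ is empty and $pw=p$, or $u$ ends in some letter $e$ and $pw\in\dest(e)$.

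Each interval $\dest(e)$ is contained in $\supt(b)$ or disjoint from it, and the diagram tells us which. Also, $p\in\supt(b)$ exactly when $p$ lies between $L_b$ and $R_b$. So the final word $u$ depends only on $w$, the diagram, and the position of $p$ among the feet.

All points of $U$ give the same word $u$, and an open subset of $\dest(e)$ lies in a foot. This proves~(1). The point $\ell(b)$ lies in no interval $\dest(e)$, and its position is immediately before $L_b$. This proves (2) and~(3).
\end{proof}

\begin{lemma}\label{lem:components}
If $C$ and $C^*$ are distinct components of a fast set, then either their supports are disjoint or one of them is supported in a single gap of the other.
\end{lemma}

\begin{proof}
Let $b\in C^*$. A bump of $C$ has either both or neither of its feet between $L_b$ and $R_b$, and crossing bumps behave alike in this respect. Hence all or none of the feet of $C$ lie between $L_b$ and $R_b$. It follows that if one foot of $b$ lies in a gap $\gamma$ of $C$, then so does the other. Every bump crossing $b$ then has a foot in $\gamma$, so by connectedness $C^*$ is supported in $\gamma$. If neither component has a foot in a gap of the other, their supports are disjoint.
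\end{proof}

\subsection{The groups $F_n$}\label{sec:Fn}

Let $n\geq2$. Writing $t$ for the generator usually called $x_0$, we have
\[
F_n=\bigl\langle t,x_1,x_2,\ldots \bigm| x_j^{\,t}=x_{j+n-1}\ (j\geq1),\;\; x_j^{\,x_i}=x_{j+n-1}\ (1\leq i<j)\bigr\rangle.
\]
The relations show that the abelianization is $\Z^n$, with basis $t,x_1,\ldots,x_{n-1}$, and that every element has the form $pq^{-1}$ for positive words $p$ and $q$. The commutator subgroup $F_n'$ is a nonabelian simple group, and it lies in every nontrivial normal subgroup of $F_n$ \cite[Section~4]{Brown}.

Consequently $F_n'$ lies in every subgroup of finite index, and its centralizer is trivial. Moreover, \emph{every nontrivial subgroup $M\leq F_n$ normalized by $F_n'$ contains $F_n'$}, since $M\cap F_n'$ is normal in $F_n'$ and contains $[M,F_n']\neq1$.

Define $x_k$ for all $k\in\Z$ by requiring $x_k^{\,t}=x_{k+n-1}$. We use the standard action of $F_n$ in its real-line form, written with a dot:
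\[
s\cdot t=s+n-1,\qquad
s\cdot x_k=\begin{cases}s&\text{if }s\leq k,\\ k+n(s-k)&\text{if }k\leq s\leq k+1,\\ s+n-1&\text{if }s\geq k+1.\end{cases}
\]
The set $\Omega=\Z[1/n]$ is the disjoint union of the classes $\Omega_k=k+(n-1)\Z[1/n]$ for $1\leq k\leq n-1$.

\begin{lemma}\label{lem:orbits}
The sets $\Omega_k$ are the orbits on $\Omega$ of both $F_n$ and $F_n'$. If $X\subset\Omega$ is finite and $y\in\Omega\setminus X$, then some element of $F_n'$ moves $y$ and fixes $X$ pointwise.
\end{lemma}

\begin{proof}
The generators preserve each $\Omega_k$. For $s\in\Omega$, consider the least $j\geq0$ with $n^js\in\Z$. No $x_k$ increases this number, and $x_{\lfloor s\rfloor}$ decreases it if $s\notin\Z$. So every finite subset of $\Omega$ can be moved into $\Z$, and using $t$ we see that $\Omega_k$ is the $F_n$-orbit of $k$. The stabilizer of $k$ contains $x_k,\ldots,x_{k+n-2}$ and $x_{k-1}t^{-1}$. It therefore maps onto the abelianization, so $F_n'$ is also transitive on $\Omega_k$.

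For the second claim we may assume that $X\cup\{y\}\subset\Z$. The element $f=x_{y-1}x_y^{-1}$ moves $y$ and is supported in $(y-1,y+1)$. The commutator $f\,(f^{-1})^{t^j}$ is as required for large~$j$.
\end{proof}

We call the stabilizer in $F_n$ of a point of $\Omega_k$ a stabilizer of \textbf{type}~$k$. By the lemma, the types are $n-1$ distinct conjugacy classes of subgroups.

\section{Irreducible fast groups act like $F_n$}\label{sec:irreducible}

\subsection{Swaps}

Say that a gap $\gamma$ of $B$ \textbf{fits into} a set $W$ if $\gamma g\subseteq W$ for some $g\in\langle B\rangle$. Conjugations like those in the next lemma were used by Bleak, Brin, and Moore, and were developed systematically by Golan~\cite{Golan}. Following her, we call the operation a \textbf{swap} along~$e$.

\begin{lemma}\label{lem:swap}
Let $B$ be fast, let $e\in B$, and let $A_1<\cdots<A_s$ be the feet between $L_e$ and $R_e$. Let $1\leq j<s$, and suppose no bump has one foot among $A_1,\ldots,A_j$ and the other among $A_{j+1},\ldots,A_s$. Form $B^\sharp$ by replacing $b$ with $b^e$ whenever $b$ has a foot among $A_1,\ldots,A_j$.

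Then $B^\sharp$ is a fast generating set for $\langle B\rangle$, and its diagram is obtained by changing $A_1\cdots A_s$ to $A_{j+1}\cdots A_sA_1\cdots A_j$. Every gap of $B$ fits into a gap of $B^\sharp$.
\end{lemma}

\begin{proof}
The group is unchanged because $e\in B^\sharp$. Give each new bump $b^e$ the marker $m_be$, so that its feet are $L_be$ and $R_be$, and give $e$ the new marker $m=\sup A_j$. Feet outside $\supt(e)$ do not change. The feet $A_{j+1},\ldots,A_s$ lie in $[m,m_ee]$, and $A_1e,\ldots,A_je$ lie in $[m_ee,me]$. Thus the new feet are disjoint and occur in the stated order. For $i\leq j$, the bump $e$ maps the gap before $A_i$ into the gap before $A_ie$. Each remaining gap of $B$ is contained in a gap of~$B^\sharp$.
\end{proof}

\subsection{Frames}

Let $n\geq2$. A \textbf{frame} of rank $n$ for a group $G\leq\Homeo_+(I)$ consists of a positive bump $t$, homeomorphisms $x_k$, and closed intervals $W_k\subset\supt(t)$, possibly single points. We require that $t$ and the $x_k$ generate $G$, and that for all $k\in\Z$:
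\begin{enumerate}
\item[(F1)] $W_k$ lies strictly to the left of $W_{k+1}$, and $W_kt=W_{k+n-1}$ and $x_k^{\,t}=x_{k+n-1}$;
\item[(F2)] $x_k$ is the identity on $[0,\max W_k]$ and agrees with $t$ on $[\min W_{k+1},1]$.
\end{enumerate}
To specify a frame, it is enough to give $t$ together with $x_k$ and $W_k$ for $1\leq k\leq n-1$, such that $W_1<\cdots<W_{n-1}<W_n:=W_1t$ and (F2) holds for these $k$. Powers of $t$ then supply the rest. Note that every element of $G$ is supported in $\supt(t)$, and that adding a constant to all the indices gives another frame.

Frames imitate the standard generators of $F_n$, with the integer $k$ thickened to the interval $W_k$. For chains of bumps, the relationship with the standard generators is well known \cite{fast,KKL}.

\begin{lemma}\label{lem:frame}
If $G$ has a frame of rank $n$, then matching generators of the same name identifies $G$ with $F_n$. Under this identification, every point of $W_k$ has the same stabilizer as the integer $k$.
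\end{lemma}

\begin{proof}
If $i<j$, then $x_i$ agrees with $t$ on $\supt(x_j)$, so $x_j^{\,x_i}=x_j^{\,t}=x_{j+n-1}$. Hence $G$ is a quotient of $F_n$. It is nonabelian, since $x_1$ moves $W_2$ and $x_1^{\,t}=x_n$ does not. So the quotient map is an isomorphism.

Each generator acts on the interval $W_j$ and on the integer $j$ in the same way: either as the identity on both or as $t$ on both. So for every positive word $p$ there is an exponent $\alpha$ such that $p$ agrees with $t^\alpha$ on both $W_k$ and $k$. Let $g=pq^{-1}$, where the positive words $p$ and $q$ have exponents $\alpha$ and $\beta$. Then $g$ fixes a given $y\in W_k$ if and only if $yt^\alpha=yt^\beta$, that is, if and only if $\alpha=\beta$. The same condition is equivalent to $k\cdot g=k$.
\end{proof}

\begin{prop}\label{prop:frame}
If $B$ is an irreducible fast set of $n\geq2$ bumps, then $\langle B\rangle$ has a frame of rank $n$ such that every gap of $B$ fits into some $W_k$.
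\end{prop}

\begin{proof}
Suppose first that $B=\{a,b\}$ with $L_a<L_b<R_a<R_b$, and put $t=ab$ and $x_1=b$. The three gaps have translates
\[
[r(a),m_bb]t^{-1}=[r(a)t^{-1},m_ba^{-1}],\quad
[m_b,m_aa]a^{-1}=[m_ba^{-1},m_a],\quad
[m_a,\ell(b)].
\]
Let $W_1=[r(a)t^{-1},\ell(b)]$ be their union. Then $\min W_1t=r(a)>\ell(b)$, and $b$ is the identity on $[0,\ell(b)]$ and agrees with $t$ on $[r(a),1]$. This is the required frame.

Now assume the result for $n$ bumps. Let $B$ have $n+1$ bumps, and let $a$ be the leftmost one.

\smallskip
\emph{Step 1: we may assume that $B_0=B\setminus\{a\}$ is irreducible.} Suppose that $B_0$ has components $C_1,\ldots,C_p$ with $p\geq2$. Each $C_i$ contains a bump $c_i$ that crosses $a$, so its support contains $R_a$. By Lemma~\ref{lem:components}, we can number the components so that $C_2,\ldots,C_p$ are supported in the gap of $C_1$ that contains $R_a$. Among the feet between $L_a$ and $R_a$, those of $C_1$ therefore come first. Swap them with the others along~$a$.

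The bumps of $C_1$ that are not conjugated in this swap commute with $a$, so its effect is to replace $C_1$ by the irreducible set $C_1^{\,a}$. For $i\geq2$ we now have
\[
L_{c_i}<L_{c_1}a<R_{c_i}<R_{c_1},
\]
so $c_1^{\,a}$ crosses $c_i$. Thus $B^\sharp\setminus\{a\}$ is irreducible, while $a$ is still leftmost and still crosses $c_2$. By Lemma~\ref{lem:swap}, a suitable frame for $B^\sharp$ is also suitable for~$B$.

\smallskip
\emph{Step 2: the new frame.} Take a frame $t,x_k,W_k$ for $\langle B_0\rangle$ as given by induction. The support of $B_0$ is $\supt(t)$, so $m_a\leq\ell(t)$. The foot $R_a$ lies in a gap $\gamma_0$ of $B_0$. After shifting indices, there is $g\in\langle B_0\rangle$ with $\gamma_0g\subseteq W_1=[u,v]$.

Put $c=a^g$. Since $g$ fixes $[0,m_a]$, the bump $c$ with marker $m_a$ has feet $L_a$ and $R_c=R_ag$. In particular,
\[
\ell(t)<u\leq m_ac<r(c)\leq v .
\]
Define
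\begin{gather*}
\tilde t=ct,\qquad \tilde x_1=t,\qquad \tilde x_{k+1}=x_k\quad(1\leq k\leq n-1),\\
\widetilde W_1=[uc^{-1},\ell(t)],\qquad \widetilde W_2=[r(c),v],\qquad \widetilde W_{k+1}=W_k\quad(2\leq k\leq n-1).
\end{gather*}
Here $uc^{-1}\leq m_a\leq\ell(t)$, so $\widetilde W_1$ is nonempty. The new elements generate $\langle B\rangle$, and $\tilde t$ is a positive bump whose support $(\ell(a),r(t))$ contains the new intervals. Moreover,
\[
\widetilde W_{n+1}:=\widetilde W_1\tilde t=[u,\ell(t)c]\,t\subseteq W_1t=W_n .
\]
So $\widetilde W_{k+1}\subseteq W_k$ for $1\leq k\leq n$, and it follows that $\widetilde W_1<\cdots<\widetilde W_{n+1}$.

The bump $t$ is the identity on $[0,\ell(t)]$ and agrees with $\tilde t$ on $[r(c),1]$. This is (F2) for $\tilde x_1$. Combined with (F2) for $x_k$ and the inclusions just noted, it also gives (F2) for $\tilde x_{k+1}$. We therefore have a frame of rank $n+1$.

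\smallskip
\emph{Step 3: the gaps.} The gaps of $B$ are $[m_a,\ell(t)]$, the two components of $\gamma_0\setminus R_a$, and the gaps $\gamma\neq\gamma_0$ of $B_0$. The first lies in $\widetilde W_1$. The next two are mapped by $g$ into $W_1\setminus R_c$, whose components are $[u,m_ac]\subseteq\widetilde W_1c$ and $\widetilde W_2$.

Finally, given $\gamma\neq\gamma_0$, choose $h\in\langle B_0\rangle$ with $\gamma h\subseteq W_k$ for some $1\leq k\leq n-1$. If $k\geq2$, then $\gamma h\subseteq\widetilde W_{k+1}$. Suppose $k=1$. By Lemma~\ref{lem:pingpong}(1), the set $R_agh^{-1}$ lies in $\gamma_0$ or in a foot of $B_0$, so it misses $\gamma$. Hence $\gamma h$ lies in one of the two components of $W_1\setminus R_c$, and $\gamma$ fits into $\widetilde W_1$ or~$\widetilde W_2$.
\end{proof}

\subsection{The action on the gaps}

\begin{prop}\label{prop:action}
Let $B$ be an irreducible fast set of $n\geq2$ bumps. There are an isomorphism $\langle B\rangle\to F_n$ and a numbering $b_1,\ldots,b_{n-1}$ of the owners such that the stabilizer of any point in a gap owned by $b_k$ is sent to a stabilizer of type $k$.
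\end{prop}

\begin{proof}
Identify $\langle B\rangle$ with $F_n$ using the frame from Proposition~\ref{prop:frame}. By Lemma~\ref{lem:frame}, all points of a gap have the same stabilizer, and this has type $k$ if the gap fits into $W_k$ with $1\leq k\leq n-1$. Call $k$ the type of the gap. The gap after $L_b$ contains $m_b$ and the gap before $R_b$ contains $m_bb$, so these have equal types. Hence every gap owned by $b$ has the same type as the gap containing $\ell(b)$.

There are $n-1$ owners, so it remains to see that their types are distinct. Suppose $\ell(b)g\in W_k$. The bump $b^g$ fixes this point, so by Lemma~\ref{lem:frame} it fixes $W_k$ pointwise. But it moves all points slightly to the right of $\ell(b)g$, and therefore $\ell(b)g=\max W_k$. Two owners of the same type would thus have left endpoints in one orbit, contrary to Lemma~\ref{lem:pingpong}(2).
\end{proof}

\subsection{Permuting the orbits}

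We obtain automorphisms of $F_n$ from sequences of swaps that return to the diagram they started from. Consider a fast set in which every left foot precedes every right foot. Record its diagram in two rows: the top row lists the bumps by their left feet from left to right, and the bottom row lists them by their right feet \emph{from right to left}.

If $e$ is the last letter of one row, then the feet between $L_e$ and $R_e$ correspond to the letters after $e$ in the other row. These feet belong to different bumps, so swaps along $e$ can rotate those letters cyclically by any amount. Combinatorially, these are iterates of Rauzy's moves for interval exchanges~\cite{Rauzy}.

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
The permutations that are realized by automorphisms form a group $\Sigma$. Conjugation by the translation $s\mapsto s+1$ fixes $t$ and sends $x_k$ to $x_{k+1}$. This automorphism permutes the types cyclically, so $\Sigma$ is transitive. We may therefore assume that $n\geq4$.

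Take a fast set $B=\{a,c_1,\ldots,c_{n-2},z\}$ with top row $ac_1\cdots c_{n-2}z$ and bottom row $zc_1\cdots c_{n-2}a$. For $n=4$ this is the diagram for pseudo-$F_4$ used in~\cite{BS}. The leftmost bump $a$ crosses all the others, so $B$ is irreducible. By Proposition~\ref{prop:action} we may identify $\langle B\rangle$ with $F_n$ so that the stabilizers of $\ell(c_1),\ldots,\ell(c_{n-2}),\ell(z)$ represent the $n-1$ types.

Split the string $c_1\cdots c_{n-2}$ as $XYV$, with $X$ and $Y$ nonempty. Perform four swaps, along $z$, the last letter of $X$, the last letter of $Y$, and $a$, letting a bump keep its name when it is conjugated:
\begin{align*}
\binom{a\,X\,Y\,V\,z}{z\,X\,Y\,V\,a}
&\longrightarrow\binom{a\,X\,Y\,V\,z}{z\,Y\,V\,a\,X}
\longrightarrow\binom{a\,X\,V\,z\,Y}{z\,Y\,V\,a\,X}\\[3pt]
&\longrightarrow\binom{a\,X\,V\,z\,Y}{z\,Y\,X\,V\,a}
\longrightarrow\binom{a\,Y\,X\,V\,z}{z\,Y\,X\,V\,a}.
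\end{align*}
The last diagram is the first one with $XYV$ renamed $YXV$. By Theorem~\ref{thm:PingPong}, there is an automorphism of $\langle B\rangle$ that sends $z$ to a conjugate of $z$, and sends the $i$th letter of $XYV$ to a conjugate of the $i$th letter of $YXV$. By Lemma~\ref{lem:pingpong}(3) and the equation $\ell(b^g)=\ell(b)g$, it permutes the types in the corresponding way.

Taking $X=c_1\cdots c_{i-1}$ and $Y=c_i$ gives a cyclic permutation of the types of $c_1,\ldots,c_i$ that fixes the other types. For $2\leq i\leq n-2$, these cycles generate all permutations that fix the type of $z$. Since $\Sigma$ is transitive, it is the full symmetric group.
\end{proof}

\section{Fast groups are isomorphic to forest groups}\label{sec:forest}

We first check that \eqref{eq:G} is well defined. Let $\phi$ be an automorphism as in Theorem~\ref{thm:aut}. Since $\Omega_k$ is the coset space of a stabilizer of type $k$, there are bijections $\Omega_k\to\Omega_{k\pi}$ that turn the action of each $g\in F_n$ into that of its image under $\phi$. Together with $\phi$, they give an isomorphism between the semidirect products defined by two orderings of the $\Phi_i$ that differ by~$\pi$.

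\begin{prop}\label{prop:forest}
Every fast set $B$ satisfies $\langle B\rangle\cong G(\Phi(B))$, and $\Phi(B)$ has size $|B|$. Every forest equals $\Phi(B)$ for some fast set $B$.
\end{prop}

\begin{proof}
We use induction on $|B|$, the empty set being trivial. By Lemma~\ref{lem:components}, the outermost components have disjoint supports, and every other component is supported in a gap of exactly one of them. This gives the statement about size. It also splits $\langle B\rangle$ as a direct product, so we may assume that there is a single outermost component $C$. Put $n=|C|$ and $Q=\langle C\rangle$.

For each gap $\gamma$ of $C$ with nonempty interior $U_\gamma$, let $H_\gamma$ be generated by the bumps of $B$ supported in $U_\gamma$, and let $Q_\gamma$ be the stabilizer of $U_\gamma$ in $Q$. By Lemma~\ref{lem:pingpong}(1), $Q_\gamma$ is the stabilizer of each point of $U_\gamma$, and the intervals $U_\gamma q$, indexed by the gaps $\gamma$ and the cosets $Q_\gamma q$, are pairwise disjoint.

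It follows that the conjugates $H_\gamma^{\,q}$ generate their direct sum $K$, that $Q$ permutes the summands, and that $Q_\gamma$ centralizes $H_\gamma$. An element of $K\cap Q$ preserves each $U_\gamma q$, hence fixes it pointwise, and hence is trivial. So
\[
\langle B\rangle\cong\biggl(\bigoplus_\gamma\,\bigoplus_{Q_\gamma\backslash Q}H_\gamma\biggr)\rtimes Q .
\]
We can identify $Q$ with $F_n$ so that $Q_\gamma\backslash Q\cong\Omega_i$ as $Q$-sets whenever $\gamma$ belongs to the $i$th owner. This is Proposition~\ref{prop:action} if $n\geq2$, and it holds for $n=1$ because $Q_\gamma$ is then trivial. The direct product of the $H_\gamma$ over the gaps of the $i$th owner is $\langle B_i\rangle$, which is isomorphic to $G(\Phi(B_i))$ by induction. Collecting summands gives~\eqref{eq:G}.

For the last claim, build a diagram for $[n;\Phi_1,\ldots,\Phi_\nu]$ by starting with the order $L_1\cdots L_nR_1\cdots R_n$ and inserting a diagram for $\Phi_i$ immediately after $L_i$. The gaps used have distinct owners. For a forest, place the diagrams of its trees side by side. Any diagram is realized by a fast set: choose intervals with disjoint closures in the given order, and for each pair take a piecewise linear bump that spans the pair and sends the right end of its left foot to the left end of its right foot.
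\end{proof}

\section{The group determines the forest}\label{sec:rigid}

We work with subgroups of finite index throughout, in order to prove Theorems \ref{thm:main} and~\ref{thm:comm} together. When we say that a group \textbf{determines} some data, we mean that the data can be described in terms of the abstract group alone. For standard wreath products, uniqueness results of this kind go back to P.~M.~Neumann~\cite{Neumann}.

Given a tree $T=[n;\Phi_1,\ldots,\Phi_\nu]$, write
\[
G=G(T)=K\rtimes F_n,\qquad K=\bigoplus_{\omega\in\Omega}H_\omega,
\]
where $H_\omega\cong G(\Phi_i)$ for $\omega\in\Omega_i$. For $n=1$ we take $\Omega=\Z$ and let $t$ generate $F_1$. A bar denotes the image in $F_n$, and $\sigma(k)\subset\Omega$ is the finite set of coordinates at which $k\in K$ is nontrivial. The tree $[1;\emptyset]$, whose group is $\Z$, is called \textbf{cyclic}. The group of a nonempty forest maps onto $\Z$, so every nontrivial $H_\omega$ is infinite. We will use three observations.

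\begin{enumerate}
\item[(A)] If $g\in G$ commutes with $k\in K$, then $\bar g$ fixes $\sigma(k)$ pointwise. Indeed, $\sigma(k^g)=\sigma(k)\cdot\bar g$, and $\bar g$ preserves order.\smallskip
\item[(B)] If $n\geq2$ and $k,h\in K$, there is $q\in F_n'$ such that $k^g$ commutes with $h$ whenever $\bar g=q$. By Lemma~\ref{lem:orbits}, we can choose $q$ to move $\sigma(k)$ entirely to the right of $\sigma(h)$.\smallskip
\item[(C)] If $N\leq G$ has finite index, then $N\cap K$ projects onto every $H_\omega$. Indeed, the normal core of $N$ contains some $t^j$ with $j\geq1$, and so it contains $h\,(h^{-1})^{t^j}$ for all $h\in H_\omega$.
\end{enumerate}

\subsection{Direct factors}

\begin{lemma}\label{lem:indec}
Let $T$ be a noncyclic tree. If subgroups $A$ and $A^*$ of $G(T)$ commute elementwise and $AA^*$ has finite index, then one of them is trivial. In particular, every subgroup of finite index has trivial centralizer.
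\end{lemma}

\begin{proof}
Suppose $n\geq2$. Then $\bar A\bar A^*$ contains $F_n'$, which therefore normalizes both $\bar A$ and $\bar A^*$. They cannot both contain the nonabelian group $F_n'$, so one of them, say $\bar A^*$, is trivial. Now $A^*\leq K$, while $\bar A\geq F_n'$ fixes no point of $\Omega$. By (A), $A^*=1$.

Suppose $n=1$. We may assume that $A$ contains some $g\notin K$. By (A) we have $C_G(g)\cap K=1$, so $A^*\cap K=1$. If $A^*\neq1$, the same argument gives $A\cap K=1$. Then $A$ is cyclic, and $AA^*\leq C_G(g)$ meets the infinite group $K$ trivially. This is impossible for a subgroup of finite index.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $N$ have finite index in $E\times\bigoplus_{\lambda\in\Lambda}A_\lambda$, where $E$ is abelian, each $A_\lambda$ is the group of a noncyclic tree, and $\Lambda$ may be infinite. Then the center of $N$ is $N\cap E$. The kernels of the projections $N\to A_\lambda$ are distinct, and $N$ determines the set of these kernels.
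\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indec}, $N\cap A_\lambda$ has trivial centralizer in $A_\lambda$. This gives the center, and it shows that $P=N/Z(N)$ is a subgroup of finite index in $\bigoplus A_\lambda$. Put $P_\lambda=P\cap A_\lambda\neq1$. For the same reason, $C_P(P_\lambda)$ is the kernel of $P\to A_\lambda$. This kernel contains $P_\mu$ exactly when $\mu\neq\lambda$. So the kernels are distinct, and it is enough to describe the subgroups $P_\lambda$ in terms of $P$.

Call $M\leq P$ a \textbf{virtual factor} if $M=C_P(C_P(M))$ and $MC_P(M)$ has finite index. Each $P_\lambda$ is a virtual factor. Indeed, an element that centralizes every $P_\mu$ with $\mu\neq\lambda$ lies in $P_\lambda$, and $P_\lambda$ and $C_P(P_\lambda)$ have finite index in $A_\lambda$ and $\bigoplus_{\mu\neq\lambda}A_\mu$ respectively.

Conversely, let $M$ be a nontrivial virtual factor, and choose $\lambda$ so that $M$ projects nontrivially to $A_\lambda$. By Lemma~\ref{lem:indec}, $C_P(M)$ projects trivially to $A_\lambda$, so $P_\lambda\leq C_P(C_P(M))=M$. Since distinct $P_\lambda$ meet trivially, they are precisely the minimal nontrivial virtual factors.
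\end{proof}

\subsection{Single trees}

\begin{lemma}\label{lem:rank}
Let $T$ be a noncyclic tree, and let $N\leq G(T)$ have finite index. Then $T$ has rank at least $2$ if and only if every finite quotient of $N$ is abelian.
\end{lemma}

\begin{proof}
Suppose $n\geq2$, and let $M$ be a normal subgroup of finite index in $G$. Then $F_n'\leq M$, so the image of $F_n$ in $G/M$ is abelian, and by (B) so is the image of $K$. These images commute, because $F_n=\Stab(\omega)F_n'$ and $\Stab(\omega)$ centralizes $H_\omega$. Thus $G/M$ is abelian. Every subgroup of finite index in $G$ therefore contains $G'$, and so the finite quotients of $N$ are abelian.

If $n=1$, then $G$ maps onto $\Z\wr\Z$. The image of $N$ has finite index, so it is nonabelian by Lemma~\ref{lem:indec}. Since $\Z\wr\Z$ is residually finite, this image has a nonabelian finite quotient.
\end{proof}

\begin{prop}\label{prop:high}
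Let $T=[n;\Phi_1,\ldots,\Phi_{n-1}]$ with $n\geq2$, and let $N\leq G(T)$ have finite index. Then $N$ determines $n$, and it determines the groups $G(\Phi_1),\ldots,G(\Phi_{n-1})$ up to order and isomorphism.
\end{prop}

\begin{proof}
Put $K_N=N\cap K$, and note that $N$ contains the subgroup $F_n'$ of $G$. The quotient $N/K_N=\bar N$ is not solvable. On the other hand, let $M$ be a normal subgroup of $N$ not contained in $K$. Then $\bar M$ is nontrivial and normalized by $F_n'$, so it contains $F_n'$. Hence $N/MK_N$ is abelian, and $MK_N/M$ is abelian by~(B).

So $K_N$ is the largest normal subgroup of $N$ with nonsolvable quotient. Thus $N$ determines $K_N$, the quotient $\bar N$, and its commutator subgroup $\bar N'=F_n'$. It also determines $n$, since $\bar N/\bar N'\cong\Z^n$.

Next we recover the coordinates. For $k\in K_N$, put
\[
S(k)=\overline{C_N(k)}\cap\bar N'.
\]
An element of $F_n'\leq N$ that fixes $\sigma(k)$ pointwise commutes with $k$. Together with (A), this shows that $S(k)$ is the pointwise stabilizer of $\sigma(k)$ in $F_n'$. Let $S_\omega$ be the stabilizer of $\omega$ in $F_n'$. By Lemma~\ref{lem:orbits}, the subgroups $S_\omega$ are pairwise incomparable, and
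\begin{equation}\label{eq:support}
S(k)\leq S_\omega\quad\Longleftrightarrow\quad\omega\in\sigma(k).
\end{equation}
If $H_\omega\neq1$, then $N\cap H_\omega\neq1$. So the maximal members of $\{S(k)\mid 1\neq k\in K_N\}$ are exactly the $S_\omega$ with $H_\omega\neq1$. Two of them are conjugate in $\bar N$ if and only if the corresponding points lie in the same $\Omega_i$. Their conjugacy classes thus correspond to the indices $i$ with $\Phi_i\neq\emptyset$.

By \eqref{eq:support}, the set $\{k\in K_N\mid S(k)\not\leq S_\omega\}$ is the kernel of the projection $K_N\to H_\omega$. By (C), the quotient of $K_N$ by this kernel is $H_\omega$. Choosing one $S_\omega$ from each conjugacy class, we recover the nontrivial groups $G(\Phi_i)$ with their multiplicities. The number of trivial ones is then determined by~$n$.
\end{proof}

\begin{prop}\label{prop:low}
Let $T=[1;\Psi]$ with $\Psi\neq\emptyset$, let $N\leq G(T)$ have finite index, and let $d$ be the index of $\bar N$ in $\Z$. Then $N$ determines the isomorphism type of $G(d\Psi)$.
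\end{prop}

\begin{proof}
By (A), an element of $N\setminus K$ has cyclic centralizer. The centralizer in $N$ of $k\in K_N=N\cap K$ is not cyclic, since it contains the direct sum of the infinite groups $N\cap H_\omega$ for $\omega\notin\sigma(k)$. Hence $N$ determines $K_N$.

Write $G(\Psi)=\Z^e\times A_1\times\cdots\times A_s$, where the $A_j$ are the groups of the noncyclic trees of $\Psi$, and apply Lemma~\ref{lem:factors} to $K_N\leq K$. The center of $K_N$ is a module over the group ring of $N/K_N=d\Z$, which is an integral domain. It has finite index in $\bigoplus_{\Z}\Z^e$, a free module of rank $de$ over this ring. So it too has rank $de$, and $N$ determines $de$.

The lemma also provides a set of kernels indexed by $(\omega,j)\in\Z\times\{1,\ldots,s\}$. By (C), the quotient of $K_N$ by the kernel with index $(\omega,j)$ is $A_j$. Conjugation by $N$ permutes the kernels, translating $\omega$ by multiples of $d$, so there are $d$ orbits for each $j$. Taking one quotient from each orbit, and multiplying their product by $\Z^{de}$, gives $G(\Psi)^d=G(d\Psi)$.
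\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:forest}, it remains to show that $G(\Phi)\cong G(\Phi^*)$ implies $\Phi=\Phi^*$. We use induction on the size of $\Phi$. By Lemma~\ref{lem:factors}, the two forests have equally many cyclic trees, and their other trees can be paired so that paired trees $T$ and $T^*$ have isomorphic groups. By Lemma~\ref{lem:rank}, the ranks of $T$ and $T^*$ are both at least $2$ or both equal to $1$.

In the first case, Proposition~\ref{prop:high} shows that the ranks agree and that, after reordering, $G(\Phi_i)\cong G(\Phi_i^*)$ for every $i$. In the second case, Proposition~\ref{prop:low} with $d=1$ gives $G(\Phi_1)\cong G(\Phi_1^*)$. Each $\Phi_i$ is smaller than $\Phi$, so in both cases $T=T^*$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The subgroup $K\rtimes d\Z$ of $G([1;\Psi])$ has index $d$ and is isomorphic to $G([1;d\Psi])$. So the condition is sufficient.

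Conversely, suppose one group $N$ embeds with finite index in both $G(\Phi)$ and $G(\Phi^*)$. By Lemma~\ref{lem:factors}, the rank of the center of $N$ is the number of cyclic trees in either forest. The same lemma pairs the other trees so that, for paired trees $T$ and $T^*$, the projections from $N$ to $G(T)$ and $G(T^*)$ have the same kernel. Their images are then isomorphic subgroups of finite index.

By Lemma~\ref{lem:rank}, there are again two cases. If both ranks are at least $2$, then $T=T^*$ by Proposition~\ref{prop:high} and Theorem~\ref{thm:main}. If $T=[1;\Psi]$ and $T^*=[1;\Psi^*]$, then Proposition~\ref{prop:low} gives $G(d\Psi)\cong G(d^*\Psi^*)$ for some $d,d^*\geq1$, and $d\Psi=d^*\Psi^*$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Counting the groups}

Let $a_n$ and $\tau_n$ be the numbers of forests and trees of size $n$. By Theorem~\ref{thm:main}, $a_n$ is the number of isomorphism classes of groups generated by $n$ fast bumps. A forest is a multiset of trees, and a tree of rank $1$ is given by a single forest. A tree of higher rank is given by a nonempty multiset of forests, where the size is $1$ plus a contribution of $j+1$ from each forest of size $j$. Therefore
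\begin{gather*}
\sum_{n\geq0}a_nz^n=\prod_{n\geq1}(1-z^n)^{-\tau_n},\\
\sum_{n\geq1}\tau_nz^n=z\sum_{n\geq0}a_nz^n+z\biggl(\prod_{j\geq0}(1-z^{j+1})^{-a_j}-1\biggr).
\end{gather*}
Solving recursively gives $\tau_1,\ldots,\tau_7=1,2,5,13,38,113,358$, together with the values of $a_n$ in the introduction. For instance, the eight groups generated by three fast bumps are
\begin{gather*}
\Z^3,\qquad \Z\times(\Z\wr\Z),\qquad \Z\times F,\qquad \Z^2\wr\Z,\\
(\Z\wr\Z)\wr\Z,\qquad F\wr\Z,\qquad \Z\wr_{\Z[1/2]}F,\qquad F_3 .
\end{gather*}

\end{document}
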